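# Howe's method for early bisimilarity and non-algebraic syntax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz and Lafont proved that enhanced (applicative) bisimilarity is a congruence for every operational signature whose syntax is algebraic and whose rules preserve functional flexible bisimulations. They left open the extension to early-style higher-order process calculi. We remove the algebraicity hypothesis, strengthen the conclusion, and extend the theorem to early bisimilarity. We derive a rule format for early bisimilarity, and congruence of strong and weak early context bisimilarity for the higher-order π-calculus with both passivation and join patterns.

## 1. Introduction

### Known results

Howe's method [7, 12] is the standard way to prove that bisimilarity in a higher-order language is a congruence. Building on [1, 2, 5], Hirschowitz and Lafont obtained the following general form of it. It allows programs as labels and auxiliary operations other than substitution.

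> **Theorem** [6]. Let $(\mathbf d,\Sigma_1)$ be an operational signature. Suppose that its syntax functor is *algebraic* (finitary, and preserving wide pullbacks and reflexive coequalisers), and that $\Sigma_1$ preserves functional flexible bisimulations. Then enhanced bisimilarity on the initial model is a congruence.

Their concluding problem is to cover early-style higher-order process calculi. In these calculi the answer to an input may depend on the message received, and the answer to an output may depend on the receiver. In a communication, each answer therefore depends on the other.

Other general theorems treat strong bisimilarity [3] and weak similarity [16] in higher-order abstract GSOS. Urbat [15] treats bisimilarity and behavioural distances in a fibrational setting, using an abstract form of Howe's transitive closure argument. To my knowledge, none of these has been shown to cover early context bisimilarity.

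For individual calculi, Sangiorgi [13] proved congruence for the higher-order π-calculus HOπ. Lenglet, Schmitt and Stefani [10] handled passivation by introducing a different transition semantics. Lenglet and Schmitt [9] applied Howe's method to the usual semantics, with different techniques for passivation and for join patterns. Separately, Levy [11] gave a variant of Howe's method for λ-calculi with infinitary syntax, where the transitive closure argument fails.

### New results

Theorem 1 is a general congruence theorem in which transitions may be observed *early*, through a family of tests. It has three consequences.

* **Theorem 2.** The theorem of [6] holds without algebraicity, and it extends to early bisimilarity. Its conclusion also becomes stronger: inside *every* precongruence, the largest enhanced simulation is a precongruence.
* **Theorem 3.** There is a syntactic congruence format for early bisimilarity. It allows terms as labels, infinitary operations, and synchronisations in which all parties both send and receive. Each rule may have only finitely many early premises, and this restriction cannot be dropped.
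* **Theorem 4.** Strong and weak early context bisimilarity are congruences for HOπ with restriction, passivation and join patterns together, with the semantics based on abstractions and concretions.

Thus one theorem covers both the signatures of [6] and early-style process calculi, as asked in [6]. We do not treat the quantitative conformances of [15].

The proof has two new ingredients. First, we *saturate* the transition system by adding every early transition that can be matched test by test. The rules remain sound for saturated transitions, which removes the circular dependency. Second, we apply Howe's construction to the largest simulation inside the congruence closure of bisimilarity. This replaces the transitive closure argument and its assumptions on the syntax.

The relational presentation follows Lassen [8]. Matching transitions at related labels comes from [1, 6]. A key lemma for arbitrary preorder simulations appears, for a specific language, in [14].

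## 2. The general theorem

We write $R;R'$ for relational composition, from left to right, and $R^{op}$ for the converse.

### 2.1 Syntax

A *syntax* consists of a set $T$ of terms, a set $\mathcal R$ of relations on $T$, a subset $\mathcal E\subseteq\mathcal R$ of *enhanced* relations, and a monotone map $R\mapsto\widehat R$ on $\mathcal R$. In examples, $\widehat R$ relates terms with the same head constructor and $R$-related arguments.

Call $R\in\mathcal R$ *compatible* if $\widehat R\subseteq R$. A *precongruence* is a compatible preorder, and a *congruence* is a symmetric precongruence. We require:

* **(S1)** $\mathcal R$ and $\mathcal E$ contain the identity and are closed under composition, converse and arbitrary unions. $\mathcal R$ is closed under nonempty intersections.
* **(S2)** $\widehat{R^{op}}=(\widehat R)^{op}$, and compatible relations are reflexive.
* **(S3)** For each preorder $S\in\mathcal E$, the least fixed point $S^\bullet$ of $R\mapsto\widehat R;S$ belongs to $\mathcal E$.

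We call these relations $H=S^\bullet$ *Howe relations*. They satisfy
$$H=\widehat H;S,\qquad \widehat H\subseteq H,\qquad H;S\subseteq H,\qquad S\subseteq H.\tag{1}$$
The second and third properties follow from reflexivity and transitivity of $S$. By (S2), $H$ is then reflexive, which gives the fourth.

### 2.2 Transitions

Fix a set of labels, each either *plain* or *early*, and a set $W\supseteq T$ of *residuals*. Each label $\lambda$ has a set $W_\lambda\subseteq W$, with $W_\lambda\subseteq T$ when $\lambda$ is plain. A *transition* is a triple $(x,\lambda,w)$ with $x\in T$ and $w\in W_\lambda$.

Each Howe relation $H$ comes with a relation on residuals and a relation on labels, both also written $H$. The former restricts to $H$ on $T$. The latter is reflexive and never relates a plain label with an early one.

Fix a family $\mathbb T$ of sets of transitions, closed under arbitrary unions. Examples are all sets, the subpresheaves, or the sets invariant under permutations of names. The *rules* are a monotone map $\Phi:\mathbb T\to\mathbb T$. Its least fixed point is the transition relation $\to$. Put
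$$\mathrm{res}_\lambda(x)=\{w\mid x\xrightarrow{\lambda}w\}.$$

### 2.3 Probes and simulations

Each label $\lambda$ has a set $\Pi_\lambda$ of *probes*, which are relations $\pi\subseteq W_\lambda\times T$. For plain $\lambda$, the only probe is the identity.

A relation $R$ is a *simulation* if, whenever $x\,R\,y$, $x\xrightarrow{\lambda}w$, $\pi\in\Pi_\lambda$ and $w\,\pi\,u$, there are $w',v$ with
$$y\xrightarrow{\lambda}w',\qquad w'\,\pi\,v,\qquad u\,R\,v.$$
The answer $w'$ may depend on the probe; this is the meaning of "early".

These are the ordinary simulations for the composite relations $\xrightarrow{\lambda};\pi$. They therefore include the identity and are closed under composition and unions. *Enhanced similarity* is the largest enhanced simulation. *Enhanced bisimilarity* $\sim$ is the largest $R\in\mathcal E$ such that $R$ and $R^{op}$ are simulations.

For a preorder $S$ and $B\subseteq W_\lambda$, let $\mathrm{cl}_\lambda(B)$ be the set of $w\in W_\lambda$ such that
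$$\forall\pi\in\Pi_\lambda\ \forall u\ \big(w\,\pi\,u\implies\exists w'\in B\ \exists v\ (w'\,\pi\,v\text{ and }u\,S\,v)\big).$$
Reflexivity and transitivity of $S$ give
$$B\subseteq\mathrm{cl}_\lambda(B),\qquad B\subseteq\mathrm{cl}_\lambda(B')\implies\mathrm{cl}_\lambda(B)\subseteq\mathrm{cl}_\lambda(B').\tag{2}$$
Define the *saturation*
$$\mathrm{Sat}_S=\{(x,\lambda,w)\mid w\in\mathrm{cl}_\lambda(\mathrm{res}_\lambda(x))\}.$$
Let $\mathcal G_S$ consist of the plain transitions of $\to$ and the early transitions of $\mathrm{Sat}_S$.

### 2.4 Hypotheses and statement

Let $H$ be a Howe relation and let $K$ be $H$ or $\widehat H$. For sets of transitions, write $\mathcal X\le_K\mathcal Y$ if
$$(x,\lambda,w)\in\mathcal X,\ \ x\,K\,y,\ \ \lambda\,H\,\mu\quad\implies\quad\exists w'\ \big((y,\mu,w')\in\mathcal Y\text{ and }w\,H\,w'\big).$$

**(F) The rules are flexible.** For every Howe relation $H$ and all $\mathcal X,\mathcal Y\in\mathbb T$, if $\mathcal X\le_H\mathcal Y$ then $\Phi\mathcal X\le_{\widehat H}\Phi\mathcal Y$.

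**(P) The probes are uniform.**

* (P1) $\mathcal G_S\in\mathbb T$ for each preorder $S\in\mathcal E$.
* (P2) Let $\mathcal P$ be the plain part of $\to$, and let $H$ be a Howe relation with $\mathcal P\le_H\mathcal P$. If $\pi\in\Pi_\lambda$, $w,w'\in W_\lambda$, $w\,H\,w'$ and $w\,\pi\,u$, then $w'\,\pi\,v$ and $u\,H\,v$ for some $v$.

**(C) The probes are closed under the rules.** Suppose that the plain transitions of $\mathcal X\in\mathbb T$ all belong to $\to$, and that $(x,\lambda,t)\in\Phi\mathcal X$. Then there are finitely many early transitions $(x_i,\lambda_i,w_i)\in\mathcal X$, $1\le i\le n$, and a relation $g$ from $\prod_iW_{\lambda_i}$ to $W_\lambda$, such that:

* (C1) $\vec w\;g\;t$.
* (C2) If $x_i\xrightarrow{\lambda_i}w_i'$ for all $i$ and $\vec w'\,g\,t'$, then $x\xrightarrow{\lambda}t'$.
* (C3) Let $f\subseteq W_{\lambda_i}\times W_\lambda$ be a *section* of $g$, obtained by giving arbitrary fixed values to the other arguments. For every $\pi\in\Pi_\lambda$, the relation $f;\pi$ is a union of probes in $\Pi_{\lambda_i}$.

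Informally, (C) says that feeding one early residual to a rule and probing the result is again a probe.

If there are no early labels, (P) and (C) hold automatically. Indeed $\mathcal G_S$ is $\to$ and all probes are identities. In (C) we have $\Phi\mathcal X\subseteq{\to}$, so we take $n=0$ and let $g$ relate the empty tuple to $t$ alone.

**Theorem 1.** *Assume (F), (P) and (C).*

1. *For every precongruence $N$, the largest enhanced simulation contained in $N$ is a precongruence.*
2. *The least precongruence containing an enhanced simulation is an enhanced simulation.*
3. *Enhanced similarity is a precongruence, and enhanced bisimilarity is a congruence.*

Iterating part 1 also gives the nested simulation preorders of [4], each of which is the largest simulation inside the converse of the previous one.

## 3. Proof of Theorem 1

**Lemma 3.1.** *For every preorder $S\in\mathcal E$, we have $\Phi\mathcal G_S\subseteq\mathrm{Sat}_S$.*

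*Proof.* Let $(x,\lambda,t)\in\Phi\mathcal G_S$, and take $(x_i,\lambda_i,w_i)$ and $g$ from (C). Put $B_i=\mathrm{res}_{\lambda_i}(x_i)$, so that $w_i\in\mathrm{cl}_{\lambda_i}(B_i)$. Let
$$D=\mathrm{cl}_\lambda(\mathrm{res}_\lambda(x)),\qquad U=\{\vec z\mid \vec z\;g\;t'\text{ implies }t'\in D\}.$$
By (C2), $\prod_iB_i\subseteq U$.

Fix all coordinates except the $i$-th. Let $f$ be the resulting section of $g$, and let $B$ be the set of $i$-th coordinates for which the tuple lies in $U$. We claim that $\mathrm{cl}_{\lambda_i}(B)\subseteq B$.

Let $z\in\mathrm{cl}_{\lambda_i}(B)$ and $z\,f\,t_1$. We must show $t_1\in D$, so suppose $t_1\,\pi\,u$ with $\pi\in\Pi_\lambda$. By (C3), some probe contained in $f;\pi$ relates $z$ to $u$. Hence there are $z'\in B$, $t_2$ and $v$ with
$$z'\,f\,t_2,\qquad t_2\,\pi\,v,\qquad u\,S\,v.$$
Since $z'\in B$, we have $t_2\in D$. So there are $t_3\in\mathrm{res}_\lambda(x)$ and $v'$ with $t_3\,\pi\,v'$ and $v\,S\,v'$. Then $u\,S\,v'$, which proves the claim.

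By the claim and (2), in the inclusion $\prod_iB_i\subseteq U$ we may replace the factors by their closures, one at a time. After $n$ steps we obtain $\vec w\in U$. By (C1), $t\in D$. ∎

**Lemma 3.2.** *If a preorder $S$ is an enhanced simulation, then $H=S^\bullet$ is an enhanced simulation.*

*Proof.* $H$ is enhanced by (S3). We first prove
$${\to}\ \le_H\ \mathcal G_S.\tag{3}$$
Let $\mathcal X$ be the union of all members of $\mathbb T$ that are $\le_H\mathcal G_S$. Then $\mathcal X\le_H\mathcal G_S$. It suffices to show $\Phi\mathcal X\le_H\mathcal G_S$, since this gives $\Phi\mathcal X\subseteq\mathcal X$ and hence ${\to}\subseteq\mathcal X$.

Let $(x,\lambda,w)\in\Phi\mathcal X$, $x\,H\,y$ and $\lambda\,H\,\mu$. By (1), $x\,\widehat H\,z\,S\,y$ for some $z$. By (F), (P1) and Lemma 3.1, there is $w'$ with $w\,H\,w'$ and $(z,\mu,w')\in\mathrm{Sat}_S$.

As $S$ is a simulation, $\mathrm{res}_\mu(z)\subseteq\mathrm{cl}_\mu(\mathrm{res}_\mu(y))$. By (2), $(y,\mu,w')\in\mathrm{Sat}_S$. If $\mu$ is early, this transition lies in $\mathcal G_S$. If $\mu$ is plain, there is a transition $y\xrightarrow{\mu}w''$ with $w'\,S\,w''$, and $w\,H\,w''$ by (1). This proves (3).

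In particular $\mathcal P\le_H\mathcal P$, so (P2) applies. Suppose $x\,H\,y$, $x\xrightarrow{\lambda}w$ and $w\,\pi\,u$, with $\pi\in\Pi_\lambda$. By (3) there is $w'\in\mathrm{cl}_\lambda(\mathrm{res}_\lambda(y))$ with $w\,H\,w'$. By (P2) there is $v$ with $w'\,\pi\,v$ and $u\,H\,v$. By the definition of closure, there are $y\xrightarrow{\lambda}w''$ and $v'$ with $w''\,\pi\,v'$ and $v\,S\,v'$. By (1), $u\,H\,v'$. ∎

*Proof of Theorem 1.*

1. Let $S$ be the union of the enhanced simulations contained in $N$. The identity and $S;S$ are among these, so $S$ is a preorder. Since $\widehat N;S\subseteq N;N\subseteq N$, we have $S^\bullet\subseteq N$. Lemma 3.2 and maximality give $S^\bullet\subseteq S$. By (1), $S=S^\bullet$ is compatible.

2. The largest element of $\mathcal R$ is a precongruence, so by (S1) there is a least precongruence $N$ containing the given simulation $R$. The relation $S$ of part 1 is a precongruence with $R\subseteq S\subseteq N$. Hence $N=S$.

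3. For similarity, apply part 1 to the largest element of $\mathcal R$. For bisimilarity, let $N$ be the least precongruence containing $\sim$. By (S2), $N^{op}$ is also a precongruence containing $\sim$, so $N$ is symmetric. By part 2 it is an enhanced simulation. Therefore $N={\sim}$. ∎

## 4. Operational signatures without algebraicity

### 4.1 The setting of [6]

There are small categories $\mathbb V$ of sorts and $\mathbb E$ of edge types. Each edge type $\alpha$ has a source sort, finitely many label sorts, and a target sort. These give a functor $\Delta$ from presheaves on $\mathbb V$ to presheaves on $\mathbb E$:
$$\Delta(A)(\alpha)=A(\mathbf s\alpha)\times\prod_iA(\mathbf l_i^\alpha)\times A(\mathbf t\alpha).$$

A *syntactic signature* $\mathbf d$ consists of an endofunctor $\Sigma$ on presheaves on $\mathbb V$, bifunctors $\Gamma_1,\dots,\Gamma_n$ cocontinuous in their first argument, and natural transformations
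$$d_i:\Gamma_i(\Sigma A,B)\to M_i\big(\Gamma_i(A,M_iB)+A+B\big).$$
Here $M_i$ is a monad. Its algebras are the presheaves $A$ with operations $a:\Sigma A\to A$ and $b_j:\Gamma_j(A,A)\to A$, for $j<i$, that satisfy the recursion equations
$$b_j\circ\Gamma_j(a,A)=m_j\circ M_j[\,b_j\circ\Gamma_j(A,m_j),\ \mathrm{id},\ \mathrm{id}\,]\circ d_j,\tag{4}$$
where $m_j:M_jA\to A$ is the induced structure map [6, §6.1]. A subpresheaf closed under the operations inherits the equations, so it is a subalgebra. By *algebra* we mean $M_{n+1}$-algebra. The initial algebra $V$ is also the initial $\Sigma$-algebra [6, §2.2], so $a:\Sigma V\to V$ is invertible.

A *system* $G$ is an algebra $V_G$ with a morphism $E_G\to\Delta(V_G)$. A *dynamic signature* $\Sigma_1$ functorially assigns to $G$ a new presheaf of edges, leaving vertex algebras and their morphisms unchanged. The new edges have labels and target in $V_G$, and a *formal source* in $V_G+\Sigma V_G$. Evaluating formal sources by $[\mathrm{id},a]$ gives a system $\check\Sigma_1G$.

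A morphism of systems is *vertical* if it is the identity on vertices. A *model* is a system $G$ with a vertical morphism $\check\Sigma_1G\to G$. The initial model $\mathbf Z$ has vertex algebra $V$ [6, §6.2]. The functors $\Sigma$ and $\Gamma_i$ are taken to be finitary in [6]; we use only the existence of the objects just described.

A morphism $G\to G'$ is a *functional flexible bisimulation* if, for each edge $e'$ of $G'$ and each choice of preimages of its source and labels, some edge over $e'$ has that source and those labels. The same definition applies with formal sources.

Let $T=\coprod_cV(c)$, and let $\mathcal R$ be the set of subpresheaves of $V\times V$. Write $p_1,p_2$ for the projections of a relation. Define:

* $\widehat R$ as the image of $(a\circ\Sigma p_k)_{k=1,2}:\Sigma R\to V\times V$;
* $\Gamma_i[R,R']$ as the image of $(b_i\circ\Gamma_i(p_k,p_k))_{k=1,2}:\Gamma_i(R,R')\to V\times V$.

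A relation $R$ is enhanced if $\Gamma_i[R,\mathrm{id}]\subseteq R$ for all $i$. Labels have the form $\alpha(\vec l)$ and are related componentwise. We take $W=T$ and $W_{\alpha(\vec l)}=V(\mathbf t\alpha)$.

Let $\mathbb T$ be the set of subpresheaves of $\Delta(V)$. Each $\mathcal X\in\mathbb T$ is a system over $V$. For a system $G$ over $V$, let $|G|\in\mathbb T$ be the image of its edges. Put $\Phi\mathcal X=|\check\Sigma_1\mathcal X|$.

**Theorem 2.** *Let $(\mathbf d,\Sigma_1)$ be any operational signature such that $\Sigma_1$ preserves functional flexible bisimulations.*

1. *All conclusions of Theorem 1 hold for $\mathbf Z$. In particular, enhanced bisimilarity is a congruence.*
2. *They still hold if any set of edge types is declared early, with probes satisfying (P) and (C).*

In [6], bisimilarity is defined using spans. The image of an enhanced bisimulation span is an enhanced bisimulation relation, because $\Gamma_i(-,V)$ preserves epimorphisms. So part 1 concerns the same relation as the theorem of [6].

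### 4.2 Proof of Theorem 2

We check (S1)–(S3), identify $\to$ with $|\mathbf Z|$, and prove (F). Both parts then follow from Theorem 1.

**(S1) and (S2).** The functor $\Gamma_i(-,R')$ preserves coproducts and epimorphisms, so $\Gamma_i[-,R']$ preserves unions. Moreover,
$$\Gamma_i[R_1;R_2,\ R']\subseteq\Gamma_i[R_1,R']\,;\,\Gamma_i[R_2,\mathrm{id}].\tag{5}$$
To see this, lift an element of $\Gamma_i(R_1;R_2,R')$ along the epimorphism from $\Gamma_i(R_1\times_VR_2,R')$. Project the lift to $\Gamma_i(R_1,R')$ and, using $p_2:R'\to V$, to $\Gamma_i(R_2,V)$. The two resulting pairs of terms compose to the original pair.

Thus enhanced relations are closed under unions and composition. The rest of (S1), and the equation in (S2), are immediate. A compatible relation is a $\Sigma$-subalgebra of $V\times V$, so it contains the diagonal by initiality.

**(S3).** Let $H=S^\bullet$. We show that $\Gamma_i[H,H]\subseteq H$ by induction on $i$. Since $H$ is reflexive, this gives (S3). It also shows that $H$ is a subalgebra of $V\times V$.

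By compatibility and the induction hypothesis, $H$ is an $M_i$-subalgebra, with structure map $m:M_iH\to H$. Let $P$ be the largest subpresheaf of $H$ with $\Gamma_i[P,H]\subseteq H$. It exists because $\Gamma_i[-,H]$ preserves unions. Let $\beta:\Gamma_i(P,H)\to H$ be the induced map, and put
$$h=m\circ M_i[\,\beta\circ\Gamma_i(P,m),\ \mathrm{incl},\ \mathrm{id}\,]\circ d_i\ :\ \Gamma_i(\Sigma P,H)\to H.$$
Naturality of $d_i$ and equation (4) in $V$ give
$$p_k\circ h=b_i\circ\Gamma_i(a\circ\Sigma p_k,\ p_k)\qquad(k=1,2).$$
Since $\Gamma_i(\Sigma P,H)\to\Gamma_i(\widehat P,H)$ is epi, it follows that $\Gamma_i[\widehat P,H]\subseteq H$. By (5) and (1),
$$\Gamma_i[\widehat P;S,\ H]\subseteq H;\Gamma_i[S,\mathrm{id}]\subseteq H;S\subseteq H.$$
Also $\widehat P;S\subseteq\widehat H;S=H$. Maximality gives $\widehat P;S\subseteq P$, so $H\subseteq P$, as required.

**The relation $\to$ is $|\mathbf Z|$.** A vertical morphism $G\to G'$ gives $|G|\subseteq|G'|$, so $\Phi$ is monotone.

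A vertical morphism is a functional flexible bisimulation exactly when it is surjective on edges. This applies to $q:G\to|G|$. By hypothesis $\Sigma_1q$ is then surjective on edges, so $|\check\Sigma_1G|=\Phi|G|$. The structure map of $\mathbf Z$ now gives $\Phi|\mathbf Z|\subseteq|\mathbf Z|$.

Conversely, if $\Phi\mathcal X\subseteq\mathcal X$, then $\mathcal X$ is a model. The morphism $\mathbf Z\to\mathcal X$ is vertical by initiality of $V$, so $|\mathbf Z|\subseteq\mathcal X$.

**(F).** Suppose $\mathcal X\le_H\mathcal Y$. Let $G$ be the system with vertex algebra $H$ and edge presheaf
$$\{e\in\Delta(H)\mid\Delta(p_1)e\in\mathcal X,\ \Delta(p_2)e\in\mathcal Y\}.$$
The assumption says that $p_1:G\to\mathcal X$ is a functional flexible bisimulation. Hence so is $\Sigma_1p_1$.

Let $(x,\alpha(\vec l),w)\in\Phi\mathcal X$ come from an edge $e'$ of $\Sigma_1\mathcal X$ with formal source $s$. Suppose $x\,\widehat H\,y$ and $\vec l\,H\,\vec l'$. We choose $r\in H+\Sigma H$ whose first projection is $s$ and whose second projection evaluates to $y$:

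* If $s\in V$, take $r=(x,y)$, which lies in $H$ by (1).
* If $s\in\Sigma V$, take any $r\in\Sigma H$ witnessing $x\,\widehat H\,y$. Then $\Sigma p_1(r)=s$, since $a$ is injective.

Lift $e'$ to an edge of $\Sigma_1G$ with formal source $r$ and labels $(\vec l,\vec l')$. Its target is a pair $(w,w')\in H$. Its image under $\Sigma_1p_2$ shows that $(y,\alpha(\vec l'),w')\in\Phi\mathcal Y$. ∎

**Example.** Part 1 alone is strictly more general than the theorem of [6]. Over sets, add to $\Sigma$ the finite powerset functor, representing a choice $\bigoplus A$ among a finite set of terms. This functor does not preserve pullbacks, so the syntax is not algebraic. Add the rule that $\bigoplus A\xrightarrow{\lambda}y$ whenever $x\in A$ and $x\xrightarrow{\lambda}y$. It preserves functional flexible bisimulations: if a finite set $B$ has image $A$, then $x$ has a preimage in $B$, at which the premise can be lifted.

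## 5. A rule format for early bisimilarity

Let $T$ be the set of closed well-founded terms over a signature with arbitrary, possibly infinite, arities. Labels have the form $\alpha(t_1,\dots,t_k)$, where the action $\alpha$ is plain or early. The residuals of an early action are tuples of terms of a fixed length.

Consider a set of rules
$$\frac{\{\,s_j\xrightarrow{\alpha_j(\vec l_j)}y_j\,\}_{j\in J}}{s\xrightarrow{\alpha(\vec z)}t},$$
where $J$ is well-ordered, $s$ is a variable or a constructor applied to variables, and each $y_j$ is a variable or a tuple of variables. We require:

1. The variables of $s$, the variables $\vec z$, and those of the $y_j$ are all distinct. No other variables occur.
2. The terms $s_j$ and $\vec l_j$ use only variables from $s$, $\vec z$, and the $y_k$ with $k<j$.
3. The early premises are finite in number and consecutive. No source or label of an early premise uses a target of another early premise.

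The first two conditions are in the style of [1, 4]. Call a premise *later* if it follows the early ones.

A *section* of a rule at an early premise $j$ is obtained by assigning closed terms to all variables except $y_j$ and the targets of later premises. It relates a value of $y_j$ to every value of $t$ obtainable by satisfying the later premises in $\to$.

We let probes depend only on the action. For each early action, start from any set of maps $w\mapsto u(w)$ defined by terms $u$. Then close under the following operation: if $f$ is a section at a premise with action $\alpha_j$, and $\pi$ is a probe for the action of the conclusion, then $f;\pi$ is a probe for $\alpha_j$.

**Theorem 3.** *For such rules and probes, the conclusions of Theorem 1 hold. In particular, early bisimilarity is a congruence.*

*Proof.* Let $\mathcal R=\mathcal E$ contain all relations, and let $\mathbb T$ contain all sets of transitions. Extend relations componentwise to labels and tuples. Then (S1)–(S3) and (P1) are clear.

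For (F), suppose $\mathcal X\le_H\mathcal Y$, and consider an instance $\sigma$ of a rule with premises in $\mathcal X$. A term $\widehat H$-related to its source and a label $H$-related to its label determine an assignment $\sigma'$ on the variables of $s$ and $\vec z$, with $\sigma\,H\,\sigma'$ pointwise. Extend $\sigma'$ by recursion on $j$. Compatibility of $H$ relates the two instances of $s_j$ and $\vec l_j$, so $\mathcal X\le_H\mathcal Y$ supplies a related value for $y_j$. The resulting instance has premises in $\mathcal Y$, and $t\sigma\,H\,t\sigma'$.

The same recursion over the later premises, with $\mathcal X=\mathcal Y=\mathcal P$, shows that sections have the matching property in (P2). Maps defined by terms have it too, and it is preserved by composition. This proves (P2).

For (C), an instance without early premises has its conclusion in $\to$, and we take $n=0$. Otherwise, keep the values of the variables introduced before the early premises. Let $g$ relate values of the early targets to the values of $t$ obtainable by satisfying the later premises in $\to$. Then (C1) holds because the plain premises of the instance lie in $\to$. Condition (C2) holds because $\to$ is closed under the rule, and (C3) holds by construction. ∎

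For example, the format includes symmetric exchange, with $e$ early:
$$\frac{x\xrightarrow{e}(r,k)\qquad x'\xrightarrow{e}(r',k')}{x\mid x'\xrightarrow{\tau}(k\cdot r')\mid(k'\cdot r)}.$$
Here the answer to each party's offer may depend on the other party's entire offer.

**Finiteness is necessary**, both in condition 3 and in (C). Take constants $p,q,0,1$, a unary operation $f$, and an $\omega$-ary operation $h$. Let $e$ be early, and let $\tau,\checkmark$ be plain. Take the axioms
$$p\xrightarrow{e}0,\qquad p\xrightarrow{e}1,\qquad q\xrightarrow{e}0,\qquad 1\xrightarrow{\checkmark}0$$
and the rules
$$\frac{\{x_i\xrightarrow{\checkmark}y_i\}_{i\in I}}{h(\vec x)\xrightarrow{\checkmark}0}\ \ (I\subseteq\mathbb N\text{ infinite}),\qquad\qquad\frac{\{x\xrightarrow{e}y_i\}_{i\in\mathbb N}}{f(x)\xrightarrow{\tau}h(\vec y)}.$$
Only the finiteness requirement fails. The generated probes are the maps $y\mapsto h(t_0,\dots,y,\dots)$. Changing one argument of $h$ does not change its transitions, so $p\sim q$. However, $f(p)\xrightarrow{\tau}h(1,1,\dots)\xrightarrow{\checkmark}0$, whereas the only successor $h(0,0,\dots)$ of $f(q)$ has no transition. So $f(p)\not\sim f(q)$.

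## 6. Higher-order processes with passivation and joins

### 6.1 The calculus

Processes, taken up to renaming of bound names and variables, are
$$P::=0\ \big|\ X\ \big|\ (P\mid P)\ \big|\ \nu a.P\ \big|\ a[P]\ \big|\ \bar a\langle P\rangle P\ \big|\ \tilde a(\tilde X).P.$$
The join input $\tilde a(\tilde X).P$ simultaneously receives one process on each name of the nonempty list $\tilde a$. The locality $a[P]$ runs $P$, and can be passivated by sending $P$ on $a$. We write $\mathrm{fn}$ for free names. *Closed* means without free process variables.

An *abstraction* is a closed expression $F=(\tilde X)P$, and $F(\tilde M)=P\{\tilde M/\tilde X\}$. An abstraction of arity zero is a process. A *concretion* is a closed expression $C=\nu\tilde b.\langle\tilde M\rangle Q$, of arity $|\tilde M|\ge1$. A *frame* $K$ is $\Box\mid Q$, $Q\mid\Box$, $a[\Box]$ or $\nu a.\Box$, with $Q$ closed. Choosing the bound names of concretions fresh, define
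$$\begin{aligned}
K[(\tilde X)P]&=(\tilde X)K[P],\\
K[\nu\tilde b.\langle\tilde M\rangle Q]&=\nu\tilde b.\langle\tilde M\rangle K[Q],\\
\nu\tilde b.\langle\tilde M\rangle Q\ \mid\ \nu\tilde c.\langle\tilde N\rangle Q'&=\nu\tilde b\tilde c.\langle\tilde M\tilde N\rangle(Q\mid Q'),\\
(\tilde X\tilde Y)P\bullet\nu\tilde b.\langle\tilde M\rangle Q&=(\tilde Y)\nu\tilde b.(P\{\tilde M/\tilde X\}\mid Q)\qquad(|\tilde X|=|\tilde M|).
\end{aligned}$$
The second equation has an exception, *scope extrusion*: for $K=\nu a.\Box$ the result may instead be $\nu a\tilde b.\langle\tilde M\rangle Q$. We treat two conventions. With *lazy* extrusion the exception applies exactly when $a\in\mathrm{fn}(\tilde M)$. With *eager* extrusion it always applies.

Closed processes have inputs $P\overset{?s}{\longmapsto}F$ and outputs $P\overset{!s}{\longmapsto}C$, where $s$ is a list of names whose length is the arity. A silent step $\tau$ is an input on the empty list. The rules are:

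* **In:** $\tilde a(\tilde X).P\overset{?\tilde a}{\longmapsto}(\tilde X)P$.
* **Out:** $\bar a\langle M\rangle Q\overset{!a}{\longmapsto}\langle M\rangle Q$.
* **Pas:** $a[P]\overset{!a}{\longmapsto}\langle P\rangle0$.
* **Frame:** if $P\overset{\ell}{\longmapsto}A$ and $K$ binds no name of $\ell$, then $K[P]\overset{\ell}{\longmapsto}K[A]$.
* **Perm:** if $P\overset{\ell}{\longmapsto}A$, then $P\overset{\theta\ell}{\longmapsto}\theta A$. Here $\theta$ reorders the list in $\ell$ and, correspondingly, the parameters or messages of $A$.
* **Join:** if $P\overset{!s}{\longmapsto}C$ and $Q\overset{!s'}{\longmapsto}D$, then $P\mid Q\overset{!ss'}{\longmapsto}C\mid D$.
* **Com:** if $P\overset{?ss'}{\longmapsto}F$ and $Q\overset{!s}{\longmapsto}C$, then $P\mid Q$ and $Q\mid P$ have a $?s'$ transition to $F\bullet C$.

These rules are equivariant, that is, invariant under permutations of names. The free names of a label or residual are free in the source. Write $\Rightarrow$ for zero or more silent steps. An *evaluation context* $E$ is a finite composite of maps on concretions of the forms $K[-]$, $-\mid D$, $D\mid-$ and $\theta$.

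*Weak early context bisimilarity* $\approx$ is the largest symmetric relation on closed processes such that $P\approx Q$ implies:

1. If $P\overset{\tau}{\longmapsto}P'$, then $Q\Rightarrow Q'$ with $P'\approx Q'$.
2. If $P\overset{?s}{\longmapsto}F$ with $s$ nonempty, then for every $C$ of arity $|s|$ there are $F',Q'$ with $Q\Rightarrow\overset{?s}{\longmapsto}F'$, $\ F'\bullet C\Rightarrow Q'$ and $F\bullet C\approx Q'$.
3. If $P\overset{!s}{\longmapsto}C$, then for all $E$ and all $F$ of the arity of $E[C]$ there are $C',Q'$ with $Q\Rightarrow\overset{!s}{\longmapsto}C'$, $\ F\bullet E[C']\Rightarrow Q'$ and $F\bullet E[C]\approx Q'$.

With lazy extrusion we also require $\mathrm{fn}(P)=\mathrm{fn}(Q)$. This condition and the contexts $E$ are customary in the presence of passivation [9, 10]. The *strong* version answers a silent step by exactly one silent step, and replaces every other $\Rightarrow$ by equality. The open extension $\approx^\circ$ relates two processes if every closing substitution makes them bisimilar.

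**Theorem 4.** *With either extrusion convention, the open extensions of strong and weak early context bisimilarity are congruences. The same holds, with these definitions, in the fragments without localities, without joins, or without both.*

### 6.2 Proof of Theorem 4

We treat the weak case of the full calculus, and indicate the other cases at the end.

**Step 1: syntax.** Let $T=\coprod_nT_n$, where $T_n$ consists of the processes with free variables among $X_1,\dots,X_n$. Let $\mathcal R$ consist of the equivariant families of relations on the $T_n$ that are closed under renaming of variables. In the lazy case, require also that related processes have the same free names. Enhanced means closed under substitution.

Let $\widehat R$ relate each variable to itself, and relate terms that can be written with the same constructor and $R$-related arguments. Then (S1) and (S2) hold. For $H=S^\bullet$, we claim that
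$$P\,H\,Q\ \text{ and }\ \sigma\,H\,\sigma'\text{ pointwise}\quad\implies\quad P\sigma\,H\,Q\sigma'.\tag{6}$$
Use induction on the size of $P$. Write $P\,\widehat H\,P'\,S\,Q$. Since $P'\sigma'\,S\,Q\sigma'$, it suffices to show $P\sigma\,H\,P'\sigma'$. For a variable this is the assumption. Otherwise apply the induction hypothesis to the arguments and use compatibility. Under a restriction, first choose the bound name fresh, by equivariance. Under an input, the extended substitutions remain related, by renaming and reflexivity. This proves (6), and hence (S3).

Relate two concretions by $H$ if they can be written with the same bound names and $H$-related components. By equivariance these bound names can be chosen fresh. Frames with related components, parallel composition and reordering all preserve this relation. In the lazy case this uses equality of free names, which ensures that extrusion happens on both sides or on neither. With (6), we get
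$$C\,H\,C'\implies F\bullet E[C]\ \,H\,\ F\bullet E[C'].\tag{7}$$

**Step 2: transitions, probes and rules.** Plain labels are pairs $m=(s,\tilde M)$ of a list of names and an equally long list of closed processes. The empty pair is $\tau$. Early labels are the $!s$, with the concretions of arity $|s|$ as residuals. Labels of the same kind are $H$-related if their lists of names agree and their processes are $H$-related. Define:

* $P\xrightarrow{\tau}P'$ if $P\Rightarrow P'$;
* $P\xrightarrow{(s,\tilde M)}P'$, for nonempty $s$, if $P\Rightarrow\overset{?s}{\longmapsto}F$ and $F(\tilde M)\Rightarrow P'$ for some $F$;
* $P\xrightarrow{!s}C$ if $P\Rightarrow\overset{!s}{\longmapsto}C$.

The probes for outputs are the relations
$$\pi_{F,E}=\{(C,u)\mid F\bullet E[C]\Rightarrow u\}.$$

Let $\mathbb T$ consist of the equivariant sets of transitions with closed sources and residuals. Let $\Phi\mathcal X$ be the set of conclusions of the following rules with premises in $\mathcal X$.

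* Out, Pas and Join, as above.
* Frame and Perm, for both kinds of label. A frame must bind no free name of the label. Reordering a plain label leaves the target unchanged.
* **In′:** $\tilde a(\tilde X).P\xrightarrow{(\tilde a,\tilde M)}P\{\tilde M/\tilde X\}$.
* **Com′:** from $P\xrightarrow{(ss',\tilde M\tilde N)}P'$ and $Q\xrightarrow{!s}\nu\tilde b.\langle\tilde M\rangle Q'$, infer transitions labelled $(s',\tilde N)$ from $P\mid Q$ and $Q\mid P$ to $\nu\tilde b.(P'\mid Q')$. Here $\tilde b$ is fresh for $P,s,s',\tilde N$.
* **Weak:** $P\xrightarrow{\tau}P$. From $P\xrightarrow{\tau}P'\xrightarrow{\lambda}w$, infer $P\xrightarrow{\lambda}w$. From $P\xrightarrow{m}P'\xrightarrow{\tau}P''$, infer $P\xrightarrow{m}P''$.

Step 4 shows that $\to$ is the least fixed point of $\Phi$. Condition (P1) follows from equivariance of $S$, of $\to$ and of the family of probes. Condition (P2) follows from (7), since $\Rightarrow$ is the plain transition $\xrightarrow{\tau}$.

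**Step 3: condition (C).** Consider a rule instance whose plain premises lie in $\to$. We repeatedly use that silent steps lift through frames.

If there is no early premise, the conclusion lies in $\to$, and we take $n=0$. For Frame this uses $K[F](\tilde M)=K[F(\tilde M)]$, which holds by the side condition. For Perm it uses $(\theta F)(\theta\tilde M)=F(\tilde M)$. The other cases are immediate.

For the output instances of Frame, Perm, Join and Weak, take for $g$ the map $K[-]$, the map $\theta$, parallel composition, and the identity, respectively. Conditions (C1) and (C2) follow from the definition of $\to$. Every section of $g$ is an evaluation context, which gives (C3).

For Com′, the plain premise gives $F$ with $P\Rightarrow\overset{?ss'}{\longmapsto}F$ and $F(\tilde M\tilde N)\Rightarrow P'$. Let $F_1$ be the abstraction of arity $|s|$ obtained by instantiating the last parameters of $F$ with $\tilde N$. Take $n=1$, with the output premise, and $g=\pi_{F_1,\mathrm{id}}$.

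* The names $\tilde b$ are fresh for $F_1$. So $F_1\bullet\nu\tilde b.\langle\tilde M\rangle Q'=\nu\tilde b.(F(\tilde M\tilde N)\mid Q')\Rightarrow\nu\tilde b.(P'\mid Q')$. This is (C1).
* If $Q\xrightarrow{!s}D$, then $P\mid Q\Rightarrow\overset{?s'}{\longmapsto}F\bullet D$, and likewise for $Q\mid P$. Since $(F\bullet D)(\tilde N)=F_1\bullet D$, we get (C2).
* The conclusion is plain and $g$ is a probe, so (C3) holds.

**Step 4: the least fixed point.** Conditions (C1) and (C2) for $\mathcal X={\to}$ show that $\Phi({\to})\subseteq{\to}$.

Conversely, let $\mathcal L$ be the least fixed point. By induction on the height of derivations, $P\overset{!s}{\longmapsto}C$ implies $(P,!s,C)\in\mathcal L$, and $P\overset{?s}{\longmapsto}F$ implies $(P,(s,\tilde N),F(\tilde N))\in\mathcal L$ for all $\tilde N$. Each case uses the corresponding rule of $\Phi$. For a restriction frame, first rename the bound name away from $\tilde N$. For Com, choose $\tilde b$ fresh and use
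$$(F\bullet\nu\tilde b.\langle\tilde M\rangle Q')(\tilde N)=\nu\tilde b.(F(\tilde M\tilde N)\mid Q').$$
The Weak rules now give ${\to}\subseteq\mathcal L$.

**Step 5: condition (F).** Suppose $\mathcal X\le_H\mathcal Y$. Take a rule instance with premises in $\mathcal X$ and conclusion $(x,\lambda,w)$, and let $x\,\widehat H\,y$ and $\lambda\,H\,\mu$.

For Perm and Weak, use $x\,H\,y$ and match the premises in order. In the other cases, $y$ has the same head constructor as $x$, with $H$-related arguments. For a restriction, equivariance of $\mathcal X$ and $H$ lets us use a common bound name that is fresh for $\mu$.

Out and Pas are then immediate, and In′ follows from (6). For Frame and Join, match the premises and reapply the rule. The residuals are related by Step 1.

For Com′, let $P\,H\,P_1$ and $Q\,H\,Q_1$ be the related arguments. First match the output premise by a transition $(Q_1,!s,D)\in\mathcal Y$. Swapping $\tilde b$ with entirely fresh names changes neither the conclusion of the instance nor its output premise, and keeps its plain premise in $\mathcal X$. So we may assume that $\tilde b$ is fresh for $y$ and $\mu$, and that
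$$D=\nu\tilde b.\langle\tilde M_1\rangle Q_1',\qquad \tilde M\,H\,\tilde M_1,\qquad Q'\,H\,Q_1'.$$
Write $\mu=(s',\tilde N_1)$. Match the plain premise from $P_1$ at the label $(ss',\tilde M_1\tilde N_1)$, obtaining a target $P_1'$ with $P'\,H\,P_1'$. Com′ yields the target $\nu\tilde b.(P_1'\mid Q_1')$, to which $w$ is $H$-related by compatibility.

Theorem 1 now shows that enhanced bisimilarity $\sim$ is a congruence.

**Step 6: $\sim$ equals $\approx^\circ$.** On closed processes, $\sim$ satisfies clauses 1 and 3 by definition. For clause 2, let $P\sim Q$ and $P\overset{?s}{\longmapsto}F$, and write $C=\nu\tilde b.\langle\tilde M\rangle Q_0$ with $\tilde b$ fresh for $P,Q$. There are $F',Q'$ with $Q\Rightarrow\overset{?s}{\longmapsto}F'$, $\ F'(\tilde M)\Rightarrow Q'$ and $F(\tilde M)\sim Q'$. Then $F'\bullet C\Rightarrow\nu\tilde b.(Q'\mid Q_0)$, which is bisimilar to $F\bullet C$ by congruence. Since $\sim$ is closed under substitution, ${\sim}\subseteq{\approx^\circ}$.

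For the converse we need two facts. First, by iterating clause 1, the challenges in the definition of $\approx$ may be replaced by weak transitions of the same form as the answers. In particular, $\approx$ is transitive.

Second, $P\mid0\approx P$. To prove this, let $\equiv$ be the least congruence containing all pairs $(P\mid0,P)$. It preserves free names and is preserved by substitution of related processes. Hence the operations on abstractions and concretions preserve its componentwise extension. By induction on the derivation of $P\equiv Q$ for closed processes, each transition of either side is matched by one of the other side, with the same label and an $\equiv$-related residual:

* For a generating pair, the transitions of $P\mid0$ are exactly those of $P$ with the frame $\Box\mid0$ applied.
* For a constructor, match the premises and reapply the rule, followed by any uses of Perm.
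* The equivalence rules are immediate.

Thus ${\equiv}\subseteq{\approx}$ on closed processes.

Now $\approx^\circ$ is symmetric and belongs to $\mathcal E$. In the lazy case, equality of free names follows by substituting $0$ for all variables. By the first fact, $\approx^\circ$ satisfies the simulation condition for $\tau$ and for outputs.

For inputs, let $P\approx Q$, $\ P\Rightarrow\overset{?s}{\longmapsto}F$ and $F(\tilde M)\Rightarrow P'$. Use the concretion $\langle\tilde M\rangle0$. We obtain $Q\Rightarrow\overset{?s}{\longmapsto}F'$ and $F'(\tilde M)\mid0\Rightarrow Q''$, with $P'\mid0\approx Q''$. Necessarily $Q''=Q'\mid0$ with $F'(\tilde M)\Rightarrow Q'$, and the two facts give $P'\approx Q'$. Therefore ${\approx^\circ}\subseteq{\sim}$.

For the strong case, delete the Weak rules, let $\xrightarrow{\tau}$ be a single silent step, and read every other $\Rightarrow$ as equality. For the fragments, omit the absent constructs together with their rules and contexts. The six steps are otherwise unchanged. ∎
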